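# A short proof of the Ruelle–Perron–Frobenius theorem for random distance expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Ruelle–Perron–Frobenius theorem of Mayer, Skorulski and Urbański, under their non-uniform hypotheses. It rests on one comparison lemma for the unnormalised transfer operators, proved by repeatedly subtracting a constant. The conformal measures, the invariant densities, their uniqueness and the exponential decay of correlations all follow from this lemma. No fixed point theorem, extraction of convergent subsequences, projective metric or optimal transport is used.

## 1. Introduction

The main theorem of Mayer, Skorulski and Urbański [MSU] is a Ruelle–Perron–Frobenius theorem for random distance expanding maps. It consists of their Theorems 3.1 and 3.2, with the Gibbs property as Theorem 3.3. Expansion rates, degrees, covering times and Hölder constants are all random, with no uniform bounds, and the fibres need not lie in a common space. Their results on pressure and dimension build on this theorem and are not revisited here.

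### Previous proofs

There are four main approaches to theorems of this kind.

1. **Bowen's method** [B, K1, MSU]. The conformal measures come from the Schauder–Tychonoff theorem, and the densities from the Arzelà–Ascoli theorem. A separate argument, which splits off multiples of the density, gives convergence. In [MSU, §§3.3–3.8] this takes seventeen lemmas and propositions.

2. **Birkhoff cones** [L, BG, K2, H, CH]. This is the standard direct construction in the random and nonstationary settings. One computes the Hilbert metric of a cone, bounds the diameter of its image, applies Birkhoff's contraction theorem, and converts the result into norm estimates.

3. **Optimal transport** [S, SVZ]. One passes to Markov operators, proves a Doeblin–Fortet inequality, and constructs couplings that contract an adapted Wasserstein distance.

4. **Subtracting constants.** The shortest argument I know is that of Korepanov, Kosloff and Melbourne [KKM, §3]; see also Zweimüller [Z]. It treats a single full-branch map whose conformal measure is given in advance. It subtracts equal constants from two densities of equal integral.

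### What is new

The new contribution is the proof. Methods 1 and 4 compare two functions of equal integral, so they cannot start until the conformal measure exists. We replace equality of integrals by the condition

> $u\le v$ at some point.

This condition is unaffected by subtracting a common constant, and it passes *backwards* in time under the transfer operators. It therefore suffices to impose it at the final time, where it can be arranged by multiplying $u$ by a scalar.

The result is Lemma 2, whose proof is a short induction involving no measure and no normalisation. It replaces all three stages of method 1 and all the projective geometry of method 2. Its only input, Lemma 1, consists of the usual distortion and covering estimates and one application of the mean value theorem. The whole proof is in Sections 3 and 4. Its external ingredients are Birkhoff's ergodic theorem, Poincaré recurrence, the Riesz representation theorem and the density of Lipschitz functions.

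Several ideas are borrowed. The function $Q_x$ and the log-Hölder classes are as in [MSU], and Lemma 1(ii) is the calculation of [KKM, Proposition 3.2]. Removing a common part from two positive solutions by a Harnack inequality is classical in potential theory [AS; GL, Theorem 4.6]. The principle that sign-changing solutions decay relative to positive ones is known for parabolic equations as exponential separation [HPS]. I have not seen the argument used in this measure-free form for transfer operators. No result from these papers is assumed below.

## 2. Setting and statement

Let $\theta$ be an invertible ergodic measure-preserving map of a probability space $(X,m)$, and write $x_n=\theta^nx$. For each $x$, let $(J_x,\rho)$ be a compact metric space of diameter at most $1$, and let $T_x:J_x\to J_{\theta x}$ be a continuous surjection. Write $T^n=T_{x_{n-1}}\circ\dots\circ T_x$.

As in [MSU, §2.3], we assume there are numbers $\xi>0$ and $\eta_x>0$, and measurable functions $\gamma_x>1$ and $n_\xi(x)\in\mathbb N$, such that for all $z,z'\in J_x$:

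- **(E1)** $T_x$ maps $B(z,\eta_x)$ injectively onto a set containing $B(T_xz,\xi)$.
- **(E2)** $\rho(T_xz,T_xz')\ge\gamma_x\rho(z,z')$ whenever $\rho(z,z')<\eta_x$.
- **(E3)** $T^{n}B(z,\xi)=J_{x_n}$ for $n=n_\xi(x)$, and hence for all larger $n$.

In [MSU] the injectivity in (E1) is recorded just after the definition and underlies the inverse branches used throughout, so we list it explicitly. The degree $d_x=\max_w\#T_x^{-1}w$ is finite by compactness and is assumed measurable.

For $g\in C(J_x)$, let $\|g\|$ be the supremum norm. Fix $\alpha\in(0,1]$ and put
$$[g]=\sup\Big\{\frac{|g(z)-g(z')|}{\rho(z,z')^\alpha}:\ 0<\rho(z,z')<\min(\xi,\eta_x)\Big\}.$$
This is finite exactly when $g$ is $\alpha$-Hölder, and it is at most the seminorm $v_\alpha(g)$ of [MSU].

The potential is a family $\varphi_x\in C(J_x)$ such that $x\mapsto\|\varphi_x\|$ is measurable and $[\varphi_x]\le H_x$, where $H\ge1$ and $\log H\in L^1(m)$. The transfer operators are
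$$L_xg(w)=\sum_{T_xz=w}e^{\varphi_x(z)}g(z),\qquad L_x^n=L_{x_{n-1}}\cdots L_x .$$
We omit the subscript when the argument determines it. Define
$$Q_x=\sum_{j\ge1}H_{x_{-j}}(\gamma_{x_{-j}}\cdots\gamma_{x_{-1}})^{-\alpha},
\qquad\text{so that}\qquad Q_{\theta x}=\gamma_x^{-\alpha}(Q_x+H_x).\tag{1}$$
By the ergodic theorem, $H$ grows subexponentially along almost every orbit, while the products of the $\gamma$'s grow at least exponentially. So $Q_x<\infty$ almost everywhere. We discard invariant null sets without further comment.

**Theorem.** *There are $\kappa\in(0,1)$ and measurable functions $A,D:X\to[1,\infty)$ such that the following hold for almost every $x$.*

**(a)** *There is a unique family of probability measures $\nu_x$ on $J_x$ with*
$$L_x^*\nu_{\theta x}=\lambda_x\nu_x,\qquad\lambda_x=\nu_{\theta x}(L_x1).$$

**(b)** *There are $\alpha$-Hölder functions $q_x$ with $D(x)^{-1}\le q_x\le D(x)$ and*
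$$L_xq_x=\lambda_xq_{\theta x},\qquad\nu_x(q_x)=1.\tag{2}$$
*The measures $\mu_x=q_x\nu_x$ satisfy $\mu_x\circ T_x^{-1}=\mu_{\theta x}$.*

**(c)** *Up to a null set, $q$ is the only solution of (2) for which $\|q_x\|+[q_x]$ has a finite measurable majorant. Moreover, any fibrewise continuous solution $q'$ for which $x\mapsto\|q'_x-q_x\|$ is measurable equals $q$ almost everywhere.*

*Put $\tilde L_x=\lambda_x^{-1}L_x$ and $\hat L_xg=\tilde L_x(gq_x)/q_{\theta x}$.*

**(d)** *For every $g\in C(J_x)$, we have $\|\hat L^ng-\mu_x(g)\|\to0$.*

**(e)** *For every $\alpha$-Hölder $g$ on $J_x$ and every $n\ge0$,*
$$\|\tilde L^ng-\nu_x(g)\,q_{x_n}\|\le A(x_n)\,\kappa^n\Big(\nu_x(|g|)+\frac{[g]}{Q_x}\Big).$$

**(f)** *For such $g$ and $n$, and every $f\in L^1(\mu_{x_n})$,*
$$\big|\mu_x\big((f\circ T^n)g\big)-\mu_{x_n}(f)\mu_x(g)\big|\le \mu_{x_n}(|f|)\,A(x_n)\,\kappa^n\Big(\mu_x(|g|)+\frac{[gq_x]}{Q_x}\Big).$$

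Parts (a)–(c) correspond to [MSU, Theorem 3.1], and parts (d)–(f) to [MSU, Theorem 3.2]. We do not need their assumption that $\|\varphi_x\|$ is integrable, and their factor $4$ in front of $[gq_x]/Q_x$ becomes $1$. Their Theorem 3.3 is proved in Section 5.

Two measurability clauses are worded differently in [MSU], and as printed they fail for certain non-measurable families. Section 6 gives an example and proves the printed clauses under the measurability they tacitly require.

## 3. Two lemmas

Let $w,w'\in J_{\theta x}$ with $\rho(w,w')<\xi$. By (E1), each $z\in T_x^{-1}w$ has exactly one partner $z'\in T_x^{-1}w'$ with $\rho(z,z')<\eta_x$, and conversely. This *matching* is therefore a bijection, and by (E2)
$$\rho(z,z')\le\gamma_x^{-1}\rho(w,w')<\xi.\tag{3}$$
In particular, $L_x$ maps continuous functions to continuous functions. Define
$$\mathcal C_x=\{u\in C(J_x):\ u>0,\ [\log u]\le2Q_x\}.$$
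This set contains the positive constants. Every $\alpha$-Hölder function $g$ is a difference of two of its elements, because
$$g^++t,\ \ g^-+t\ \in\ \mathcal C_x\qquad\text{whenever } t>[g]/(2Q_x).\tag{4}$$
We use the measurable functions
$$\varepsilon(x)=\frac{H_x}{2(Q_x+H_x)},\qquad \ell(x)=1+n_\xi(\theta x),\qquad K_n(x)=e^{2Q_{\theta x}}\prod_{i=0}^{n-1}d_{x_i}e^{\|\varphi_{x_i}\|}.$$

**Lemma 1.** *Let $u\in\mathcal C_x$.*

*(i) If $\rho(w,w')<\xi$, then $|\log Lu(w)-\log Lu(w')|\le2(1-\varepsilon(x))\,Q_{\theta x}\,\rho(w,w')^\alpha$.*

*(ii) If $0\le c\le\varepsilon(x)\min Lu$, then $Lu-c\in\mathcal C_{\theta x}$. In particular, $L\mathcal C_x\subset\mathcal C_{\theta x}$.*

*(iii) If $n\ge\ell(x)$, then $K_n(x)^{-1}\max u\le L^nu\le K_n(x)\max u$.*

*Proof.* (i) By (3), the logarithms of matched terms in the sums $Lu(w)$ and $Lu(w')$ differ by at most $(H_x+2Q_x)\gamma_x^{-\alpha}\rho(w,w')^\alpha$. By (1), this is the stated bound.

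(ii) On the range $e^s\ge\min Lu$, the function $s\mapsto\log(e^s-c)$ has derivative $e^s/(e^s-c)\le1/(1-\varepsilon(x))$. Now apply (i).

(iii) The upper bound is immediate. Let $u$ attain its maximum at $z$. Then $Lu(T_xz)\ge e^{-\|\varphi_x\|}\max u$. By (i),
$$Lu\ge e^{-2Q_{\theta x}-\|\varphi_x\|}\max u\quad\text{on }B(T_xz,\xi).$$
By (E3), every point of $J_{x_n}$ has a $T^{n-1}$-preimage in this ball. Keeping only that term of $L^{n-1}(Lu)$ gives the lower bound. ∎

Choose an integer $N$, and then $M\ge2$, so large that
$$G=\{x:\ \ell(x)\le N,\ \ K_N(x)\le M,\ \ \varepsilon(x_{N-1})\ge1/M\}$$
has positive measure. Put $\beta=1-M^{-5}$. A *good block* for $x$ is an integer interval $[i,i+N)$ with $x_i\in G$.

**Lemma 2 (comparison).** *Let $u,v\in\mathcal C_x$, and suppose $[0,n)$ contains $k$ disjoint good blocks for $x$. If $L^nu\le L^nv$ at some point, then*
$$L^nu-L^nv\le\beta^k\,L^nu\quad\text{everywhere.}$$

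*Proof.* We use induction on $k$, for all $x,n,u,v$ at once. The case $k=0$ holds because $L^nv>0$.

For $k\ge1$, let $[j-N,j)$ be the first block, and put $U=L^ju$ and $V=L^jv$. Then $U\le V$ at some point, since otherwise $L^nu>L^nv$ everywhere. Together with Lemma 1(iii), applied over the block, this gives
$$\max U\le M^2\min U\le M^2\max V\le M^4\min V.$$
So the constant $c=M^{-5}\max U$ is at most $M^{-1}\min U$ and at most $M^{-1}\min V$. By Lemma 1(ii), both $U-c$ and $V-c$ lie in $\mathcal C_{x_j}$. Their difference is still $U-V$, so the induction hypothesis applies to them over the remaining $n-j$ steps. Since $U-c\le\beta U$,
$$L^nu-L^nv=L^{n-j}(U-c)-L^{n-j}(V-c)\le\beta^{k-1}L^{n-j}(U-c)\le\beta^kL^nu.\qquad∎$$

Let $k_n(x)$ be the largest number of disjoint good blocks for $x$ in $[0,n)$. Starting a block at every $N$-th visit to $G$ shows that
$$k_n(x)\ge\tfrac1N\,\#\{0\le i<n:\ x_i\in G\}-1.$$
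Fix any $\kappa$ with $\beta^{m(G)/N}<\kappa<1$. The ergodic theorem, for $\theta$ and for $\theta^{-1}$, gives almost everywhere
$$k_n(x)\to\infty\qquad\text{and}\qquad a(x):=\sup_{n\ge0}\kappa^{-n}\beta^{k_n(x_{-n})}<\infty.\tag{5}$$
The function $a\ge1$ is measurable.

## 4. Proof of the theorem

### The measures

For $g\in C(J_x)$, let $I_n(g)$ be the interval from the minimum to the maximum of $L_x^ng/L_x^n1$. These intervals are nested, because the operators preserve inequalities.

Let $g\in\mathcal C_x$, and let $b$ be the right endpoint of $I_n(g)$. Lemma 2, applied to the constant $u=b$ and to $v=g$, gives
$$|I_n(g)|\le\beta^{k_n(x)}\,b\le\beta^{k_n(x)}\|g\|\longrightarrow0.$$
The length $|I_n(g)|$ is a seminorm in $g$, bounded by $2\|g\|$. By (4), $\mathcal C_x-\mathcal C_x$ is dense in $C(J_x)$. Hence for every $g\in C(J_x)$ the intervals $I_n(g)$ shrink to a point $\nu_x(g)$:
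$$\Big\|\frac{L_x^ng}{L_x^n1}-\nu_x(g)\Big\|\longrightarrow0.\tag{6}$$
The functional $\nu_x$ is linear and positive with $\nu_x(1)=1$, so it is a probability measure. Letting $n\to\infty$ in
$$\frac{L^n_{\theta x}(L_xg)}{L^n_{\theta x}1}=\frac{L^n_{\theta x}(L_x1)}{L^n_{\theta x}1}\cdot\frac{L_x^{n+1}g}{L_x^{n+1}1}$$
gives $\nu_{\theta x}(L_xg)=\lambda_x\nu_x(g)$.

Any other family $\nu'$ as in (a) satisfies $\nu'_x(g)=\nu'_{x_n}(L_x^ng)/\nu'_{x_n}(L_x^n1)\in I_n(g)$ for all $n$. Thus $\nu'_x=\nu_x$, and (a) is proved.

### The densities

Let $\Lambda_x=\{u\in\mathcal C_x:\nu_x(u)=1\}$. Then $1\in\Lambda_x$ and $\tilde L\Lambda_x\subset\Lambda_{\theta x}$. So the sets
$$\Lambda_x^n:=\tilde L^n\Lambda_{x_{-n}}\subset\Lambda_x$$
decrease with $n$. Let $j=j(x)$ be the least integer $j\ge N$ with $x_{-j}\in G$, and put
$$D(x)=\max\{K_{\ell(x)}(x),\,K_j(x_{-j})\}^2.$$
Lemma 1(iii) gives two bounds.

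- If $u\in\Lambda_x$, then $1=\nu_x(u)\ge\min I_{\ell(x)}(u)\ge D(x)^{-1}\max u$.
- If $u\in\Lambda_x^j$, then $\min u\ge D(x)^{-1}\max u\ge D(x)^{-1}$.

Two elements of $\Lambda_x^n$ have the same integral, so each is at most the other at some point. Lemma 2, the first bound and (5) therefore give, in the supremum norm,
$$\operatorname{diam}\Lambda_x^n\le D(x)\,a(x)\,\kappa^n.\tag{7}$$

Consequently $\tilde L^n_{x_{-n}}1$ converges uniformly to a function $q_x$ with $D(x)^{-1}\le q_x\le D(x)$. Passing to the limit gives $q_x\in\Lambda_x$ and $\tilde Lq_x=q_{\theta x}$. In particular, (2) holds and $[q_x]\le2Q_xD(x)$.

For continuous $f$ and $g$, the identity $L^n\big((f\circ T^n)\,gq_x\big)=f\,L^n(gq_x)$ and part (a) give
$$\mu_x\big((f\circ T^n)\,g\big)=\mu_{x_n}\big(f\,\hat L^ng\big).\tag{8}$$
Taking $g=1$ proves invariance and completes (b). As an identity between measures, (8) then holds for all $f\in L^1(\mu_{x_n})$.

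### Convergence

We have $\hat L^ng=L^n(gq_x)/L^nq_x$. Dividing the numerator and denominator by $L_x^n1$ and using (6) proves (d).

For $u\in\mathcal C_x$, both $\tilde L^nu/\nu_x(u)$ and $q_{x_n}$ lie in $\Lambda^n_{x_n}$. By (7),
$$\|\tilde L^nu-\nu_x(u)q_{x_n}\|\le D(x_n)\,a(x_n)\,\kappa^n\,\nu_x(u).$$
Apply this to the two functions in (4), subtract, and let $t\downarrow[g]/(2Q_x)$. This proves (e) with $Da$ in place of $A$.

Now put $A=D^2a$. Apply the estimate just proved to $gq_x$, and divide by $q_{x_n}\ge D(x_n)^{-1}$. We obtain
$$\|\hat L^ng-\mu_x(g)\|\le A(x_n)\,\kappa^n\Big(\mu_x(|g|)+\frac{[gq_x]}{Q_x}\Big).$$
Together with (8), this proves (f).

### Uniqueness of the densities

Poincaré recurrence has two consequences for a measurable function $F:X\to\mathbb R$.

- **(R1)** For almost every $x$, $F(x_n)$ is bounded along some sequence $n\to+\infty$, and along some sequence $n\to-\infty$.
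- **(R2)** If $F(x_n)\to0$ as $n\to+\infty$ for almost every $x$, then $F=0$ almost everywhere.

Let $q'$ be a fibrewise continuous solution of (2). If $\|q'_x\|+[q'_x]$ has a measurable majorant, then (e) gives $\|q'_x-q_x\|\le A(x)\kappa^nF(x_{-n})$ for some measurable $F$. So $q'=q$ by (R1).

In any case, (d) gives
$$\|q'_{x_n}-q_{x_n}\|/D(x_n)\le\|\hat L^n(q'_x/q_x)-1\|\longrightarrow0.$$
If $x\mapsto\|q'_x-q_x\|$ is measurable, then $q'=q$ by (R2). This proves (c), and the theorem. ∎

## 5. The Gibbs property

For completeness we add the standard deduction of [MSU, Theorem 3.3]. For $z\in J_x$, put $S_n\varphi(z)=\sum_{i<n}\varphi_{x_i}(T^iz)$ and
$$U_n(z)=\{z':\ \rho(T^iz',T^iz)<\eta_{x_i}\text{ for }0\le i<n,\ \ \rho(T^nz',T^nz)<\xi\}.$$
This open set is the image of $B(T^nz,\xi)$ under the inverse branch of $T^n$ through $z$. Iterating the matching gives the following facts.

- $T^n$ maps $U_n(z)$ bijectively onto $B(T^nz,\xi)$.
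- The sets $U_n(z)$ with $T^nz=w$ partition $T^{-n}B(w,\xi)$.
- $\operatorname{diam}U_n(z)\le2\xi/(\gamma_x\cdots\gamma_{x_{n-1}})$, which tends to $0$.
- $|S_n\varphi-S_n\varphi(z)|\le Q_{x_n}$ on $U_n(z)$.

A family of probability measures $\nu'_x$ is a *Gibbs family* if there are numbers $P_x$ and a measurable function $E\ge1$ such that, for almost every $x$ and all $z$ and $n$,
$$\frac1{E(x)E(x_n)}\le\frac{\nu'_x(U_n(z))}{\exp\big(S_n\varphi(z)-\sum_{i<n}P_{x_i}\big)}\le E(x)E(x_n).$$

**Corollary.** *The families $\nu$ and $\mu$ are Gibbs families, with $P_x=\log\lambda_x$. If each $J_x$ is covered by $b(x)$ balls of radius $\xi$, with $b$ measurable, then every Gibbs family is equivalent to $\nu$ on almost every fibre.*

*Proof.* By monotone convergence, the identity $\lambda_x\cdots\lambda_{x_{n-1}}\nu_x(g)=\nu_{x_n}(L^ng)$ extends to indicators of open sets. Taking $g=1_{B(z,\xi)}$ and $n=n_\xi(x)$ gives
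$$\nu_x(B(z,\xi))\ge K_{n_\xi(x)}(x)^{-2}.$$
Taking $g=1_{U_n(z)}$ shows that the Gibbs ratio of $\nu$ equals $\nu_{x_n}(B(T^nz,\xi))$ up to a factor between $e^{-Q_{x_n}}$ and $e^{Q_{x_n}}$. So $\nu$ is a Gibbs family. So is $\mu$, because $D^{-1}\le q\le D$.

Let $\nu'$ be another Gibbs family and fix a typical $x$. By (R1), there is a sequence $n\to\infty$ along which $b(x_n)$ and both Gibbs constants at $x_n$ are at most some $R$. For such $n$, pull back a cover of $J_{x_n}$ by at most $R$ balls of radius $\xi$. This gives a cover $\mathcal U_n$ of $J_x$ by sets $U_n(z)$, with multiplicity at most $R$. The Gibbs inequalities give numbers $c_n>0$, and $C$ independent of $n$, with
$$C^{-1}c_n\,\nu_x(U)\le\nu'_x(U)\le Cc_n\,\nu_x(U)\qquad(U\in\mathcal U_n).$$
Summing the left inequality gives $c_n\le CR$. Hence, for continuous $g\ge0$,
$$\nu'_x(g)\le C^2R\sum_{U\in\mathcal U_n}\nu_x(U)\sup_Ug\le C^2R^2\big(\nu_x(g)+o(1)\big).$$
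Thus $\nu'_x\le C^2R^2\nu_x$. The same argument applies with the two families exchanged. ∎

## 6. The two measurability clauses

This section compares our wording with that of [MSU]. Nothing above depends on it.

Let $\mathcal C^0$ be the class of families $g_x\in C(J_x)$ for which $x\mapsto\|g_x\|$ is measurable. The statements in [MSU] include the following clauses.

- **(U)** $q$ is the unique solution of (2) in $\mathcal C^0$.
- **(M)** For $g\in\mathcal C^0$ with $\alpha$-Hölder fibres, the last factor in (e) can be replaced by a measurable function $A_g(x)$.

**Proposition.**

1. *(U) holds whenever $q\in\mathcal C^0$.*
2. *(M) holds whenever $[g_x]$ has a finite measurable majorant.*
3. *In the measurable setting of [MSU, Chapter 4], $\lambda$ and $q$ are measurable, (U) holds, and (M) holds for all measurable $g$.*

The properties of that setting which we use are as follows. The space $\bigcup_x\{x\}\times J_x$ has a $\sigma$-algebra. The projection to $X$ is measurable and sends measurable sets to measurable sets. The operator $L$ preserves measurability of fibrewise continuous functions.

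*Proof.* Part 2 is immediate from (e).

For part 3, a measurable fibrewise continuous $g$ lies in $\mathcal C^0$, because $\{x:\|g_x\|>t\}$ is the projection of $\{|g|>t\}$. For $g\ge0$, (6) gives $\nu_x(g_x)=\lim\|L_x^ng_x\|/\|L_x^n1\|$. Hence $\nu_x(g_x)$, $\lambda_x$ and $q=\lim\tilde L^n1$ are measurable. For (M), take
$$A_g(x)=1+\sup_n\frac{\|\tilde L^ng_x-\nu_x(g_x)q_{x_n}\|}{A(x_n)\kappa^n},$$
which is measurable, and finite by (e). Uniqueness among measurable solutions is already contained in (c). Uniqueness in all of $\mathcal C^0$ follows from part 1.

For part 1, let $q'\in\mathcal C^0$ solve (2), and put $r_x=q'_x/q_x$. Then $\hat Lr_x=r_{\theta x}$, and $\|r_{x_n}-1\|\to0$ by (d). Applying (R2) to $\|q'_x\|/\|q_x\|-1$ gives $\|q'_x\|=\|q_x\|$ almost everywhere. Hence
$$r_x\le\|q_x\|/q_x\le D(x)^2.$$
Put $R(x)=\max r_x$. Since $\hat L$ is an averaging operator, $R(x_{-k})$ is nondecreasing in $k$. By (R1) it has a finite limit $R_\infty(x)$.

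Fix $\delta>0$. By Lemma 1(i), $r_x\le e^\delta$ on the ball of radius $s=\min\{\xi,(\delta/(2Q_x))^{1/\alpha}\}$ about a maximum point of $q_x$. Let $i\ge1$ be least with $\gamma_x\cdots\gamma_{x_{i-1}}s\ge\xi$, and put $n=n(x)=i+n_\xi(x_i)$. By (3) and (E3), $T^n$ maps every ball of radius $s$ onto $J_{x_n}$.

Each value $\hat L^nr_x(w)$ is an average of $r_x$ over $T^{-n}w$, with weights
$$e^{S_n\varphi(z)}q_x(z)/L^nq_x(w)\ge p(x):=(K_n(x)D(x))^{-2}.$$
At least one of the averaged values is at most $e^\delta$. Therefore
$$R(x)-R(x_{n(x)})\ge p(x)\big(R(x)-e^\delta\big).$$
The functions $n$ and $p$ are measurable. By (R1), we may apply this inequality at $x_{-k}$ along a sequence $k\to\infty$ on which $n$ and $1/p$ are bounded. The left side tends to $0$, so $R_\infty(x)\le e^\delta$.

Letting $\delta\to0$ along a sequence gives $r_x\le1$. The covering argument above applies to every radius, so $\mu_x$ has full support. Since $\mu_x(r_x)=1$, we conclude that $r_x=1$. ∎

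**Example: both clauses can fail without such conditions.** Let $\theta$ be an irrational rotation with Lebesgue measure. By the axiom of choice, pick $\iota:X\to\mathbb Z$ with $\iota(\theta x)=\iota(x)+1$. The set $\{\iota\le0\}$ is not null, since its iterates cover $X$.

Let $T_x$ be the doubling map of $\mathbb R/\mathbb Z$. Put $h_x=1$ if $\iota(x)\le0$, and $h_x(z)=(1+\frac12\cos2\pi z)^{-1}$ otherwise. Let
$$\varphi_x=\log h_{\theta x}\circ T_x-\log h_x+c_x,$$
with the constants $c_x$ chosen so that $\|\varphi_x\|=10$. All hypotheses hold with constant data. If $P$ denotes averaging over the two preimages, then
$$\tilde L_xg=h_{\theta x}P(g/h_x),\qquad d\nu_x=dz/h_x,\qquad q_x=h_x.$$

Let $g_x(z)=\cos(2\pi\,2^{|\iota(x)|}z)$. Define $q_x^\pm=1\pm g_x$ if $\iota(x)\le0$, and $q_x^\pm=h_x$ otherwise. Both families solve (2), and $\|q^\pm_x\|=2$ for all $x$. So (U) fails.

For $\iota(x)\le0$ and all $n$, we have $\tilde L^ng_{x_{-n}}=g_x$ and $\nu_{x_{-n}}(g_{x_{-n}})=0$. Clause (M) would then give $1\le A_g(x_{-n})A(x)\kappa^n$ for all $n$, contradicting (R1).
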